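\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\m{\mathfrak{m}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Var}{Var}

\title{Uniform Bounds Depending Only on Dimension and Convergence to the F-Signature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 13D40, 13A18, 14B05}

\begin{document}

\begin{abstract}
Let $(R,\m)$ be any Noetherian local ring of prime characteristic and dimension $d$. We prove that its $q$th normalized Frobenius splitting number differs from its F-signature by at most $2\sqrt d/q$, and by at most $(d-\fpt(\m))/q$ if $R$ is F-pure. The second bound is attained in every dimension and characteristic. The uniform convergence theorems of Polstra and of Lyu and Meng give a constant which depends on an ambient excellent ring. Our bound gives uniform convergence on the spectrum of every Noetherian ring of finite dimension, at a rate independent of the characteristic. We also give an explicit bound for the Hilbert-Kunz lengths of Cohen-Macaulay F-pure rings.
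\end{abstract}

\maketitle

\section{Introduction}

Apart from valuation rings, all rings in this paper are Noetherian. They are commutative with identity and have prime characteristic $p$. The letters $q$, $Q$ and $n$ stand for powers of $p$ greater than $1$, and $\lambda(-)$ stands for length.

\medskip

Let $(R,\m,k)$ be a local ring of dimension $d$, let $E$ be the injective hull of $k$, and let $\eta$ generate its socle. For $q=p^e$, let $I_q$ be the annihilator of the image of $\eta$ in the Frobenius base change $F^e(E)$. If $R$ is F-finite and reduced, then
$$I_q=\{r\in R\mid \varphi(r^{1/q})\in\m\text{ for all }\varphi\in\Hom_R(R^{1/q},R)\}.$$
Put $b_q=\lambda(R/I_q)$. If in addition $k$ is perfect, $b_q$ is the largest rank of a free summand of $R^{1/q}$; see \cite{Yao}. The \emph{$q$th normalized Frobenius splitting number} is $s_q(R)=b_q/q^d$. The \emph{F-signature} of Huneke and Leuschke \cite{HL} is $s(R)=\lim_q s_q(R)$, which exists by Tucker's theorem \cite{Tucker}. If $R$ is not F-pure, all these numbers are zero. If $R$ is F-pure, let $r_q=\max\{r\mid \m^r\not\subseteq I_q\}$. Then $\fpt(\m)=\lim_q r_q/q$ is the \emph{F-pure threshold} of $\m$ \cite{TW}.

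\medskip

Suppose that $R$ is F-finite, or essentially of finite type over an excellent local ring. Polstra \cite[Theorems 5.5--5.7]{Polstra} proved that there is a constant $C$ with
$$|s_q(R_P)-s(R_P)|\le \frac Cq\qquad\text{for all }q\text{ and all }P\in\Spec(R),$$
and deduced that the F-signature is lower semi-continuous. Polstra and Tucker \cite{PT} simplified the proof. Lyu and Meng \cite{LM} extended the result to all excellent rings, and somewhat further, by proving a uniform Cohen--Gabber theorem. Related estimates hold under small perturbations \cite{PS} and, for Hilbert-Kunz functions, in families where the characteristic varies \cite{Smirnov}. In each of these results the constant depends on the ring or family. It comes from prime filtrations, generic freeness or discriminants.

\medskip

We show that for the F-signature this dependence is unnecessary. Theorem \ref{main} states that \emph{every} local ring of dimension $d$ satisfies
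$$|s_q(R)-s(R)|\le\frac{2\sqrt d}{q},$$
and that every F-pure one satisfies
$$|s_q(R)-s(R)|\le\frac{d-\fpt(\m)}{q}.$$
The numerator $d-\fpt(\m)$ is the defect of the F-pure threshold studied by De Stefani, N\'u\~nez-Betancourt and Smirnov \cite{DNS}. It follows that the splitting numbers converge uniformly on the spectrum of any ring of finite dimension, excellent or not. It also follows that in a fixed dimension and large characteristic, the first Frobenius map nearly determines the F-signature. The results of \cite{LM} on pairs and on excellent rings of infinite dimension are not covered by ours.

\medskip

The second inequality is attained for all $d$, $p$ and $q$, and the order $1/q$ cannot be improved even for a fixed strongly F-regular ring. We do not know whether $2\sqrt d$ can be replaced by an absolute constant; see Remark \ref{open}. For Hilbert-Kunz lengths the constant cannot depend on $d$ alone. Theorem \ref{HK} shows that $d\,e(R)$ works for Cohen-Macaulay F-pure rings, where $e(R)$ is the multiplicity.

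\medskip

As in \cite{Monsky,Tucker,Polstra}, we compare $R^{1/Q}$ with a free module using maps in both directions. Instead of filtering their cokernels, we bound the loss of free summands by the value of a determinant at one valuation. A Frobenius splitting then bounds that value in terms of $d$. A variance estimate on a finite torus improves $d$ to $2\sqrt d$.

Several ingredients have been used before. Valuations with value group $\Z^d$ were applied to these limits by Hern\'andez and Jeffries \cite{HJ}, following Cutkosky and the theory of Okounkov bodies. Maps of the form $z\mapsto(\varphi(z_iz))_i$ appear in \cite[Lemma 4.1]{PT}. Our determinant plays the role of the discriminant in \cite{PS,Smirnov,LM}, with a splitting in place of the trace. Luo and Polstra \cite{LP} recently gave explicit lower bounds for valuations of elements of splitting ideals. Lemma \ref{loss}, applied to multiplication by an element of $I_q^{1/q}$, is a bound of that kind.

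\medskip

Section \ref{prelim} reduces to complete domains and sets up lattices over a valuation ring. Section \ref{lattices} bounds the mean and variance of the values of such lattices. Section \ref{splitting} turns these estimates into bounds for splitting numbers. Section \ref{convergence} contains the main theorem, its consequences and examples, and Section \ref{HKsection} treats Hilbert-Kunz lengths.

\section{Preliminary Results}\label{prelim}

\begin{Lemma}\label{basechange}
Every local ring $(R,\m,k)$ has a flat local extension $S$ which is complete, has maximal ideal $\m S$, and has algebraically closed residue field. For such an extension $I_q(S)=I_q(R)S$. Hence the dimension, $s_q$, $s$, F-purity and $\fpt(\m)$ are unchanged.
\end{Lemma}

\begin{proof}
Choose a coefficient field of $\widehat R$ and take $S=\widehat R\,\widehat\otimes_k\,\overline k$. For any $S$ as in the statement, $S\otimes_RE$ is the injective hull of the residue field of $S$, with socle generator $1\otimes\eta$. The Frobenius functor commutes with base change, and annihilators of elements commute with flat base change. So $I_q(S)=I_q(R)S$. The rest follows because $S\otimes_R-$ is faithfully exact and preserves length.
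\end{proof}

\begin{Lemma}\label{degenerate}
Let $R$ be a complete F-pure local ring of dimension $d$ with algebraically closed residue field.
\begin{enumerate}
\item $R$ is reduced, and $\varphi(P^{1/q})\subseteq P$ for each minimal prime $P$ and each $\varphi\in\Hom_R(R^{1/q},R)$.
\item If $s(R)>0$, then $R$ is a domain.
\item If $s(R)=0$, then $s_q(R)\le 1/q$ and $\fpt(\m)\le d-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
F-pure rings are reduced. Thus some $a\notin P$ kills $P$, and then it kills $\varphi(P^{1/q})$. This gives (1). By \cite{AL}, $s(R)>0$ if and only if $R$ is strongly F-regular, which gives (2).

Suppose $s(R)=0$. By \cite{AE}, the ideal $\mathcal P=\bigcap_qI_q$ is then a nonzero prime, and $\varphi(\mathcal P^{1/q})\subseteq\mathcal P$ for all $\varphi$. By (1) it contains every minimal prime. Since $R$ is reduced, $\mathcal P$ is therefore not minimal, so $d'=\dim R/\mathcal P\le d-1$. A surjection $R^{1/q}\to R^{b_q}$ induces a surjection $(R/\mathcal P)^{1/q}\to(R/\mathcal P)^{b_q}$. Comparing ranks gives $b_q\le q^{d'}$. Finally, $\m/\mathcal P$ has a reduction with $d'$ generators. So there is an $r$ with $\m^{d'q+r}\subseteq\m^{[q]}+\mathcal P\subseteq I_q$ for all $q$, and $\fpt(\m)\le d'$.
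\end{proof}

\emph{From here to the end of Section \ref{splitting}, $(R,\m,k)$ is a complete F-pure local domain of dimension $d\ge1$, with $k$ algebraically closed and with fraction field $K$.}

\medskip

Fix a coefficient field, a minimal reduction $(x_1,\dots,x_d)$ of $\m$, and a real number $L>1$. Then $R$ is finite over $A=k[[x_1,\dots,x_d]]$. Choose rationally independent weights $v(x_i)\in[1,L]$ with $v(x_1)=1$. They define a monomial valuation on $A$, with value group $G_0\cong\Z^d$. Let $v$ be an extension of it to $K$, with valuation ring $V$ and value group $G\subseteq\R$. Since $R$ is integral over $A$ and $\m$ is integral over $(x_1,\dots,x_d)$,
$$R\subseteq V\qquad\text{and}\qquad\m V=x_1V.$$
The index $[G:G_0]$ is finite, so $G\cong\Z^d$. If $d\ge2$, then $G$ is dense in $\R$.

\medskip

Let $X$ be a $K$-vector space of dimension $r<\infty$. A \emph{lattice} in $X$ is a $V$-submodule lying between two free $V$-submodules of rank $r$. Finitely generated lattices are free. Identify $\bigwedge^rX$ with $K$, and for lattices $\Lambda,\Lambda'$ put
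$$\vol(\Lambda)=\inf\{v(z_1\wedge\dots\wedge z_r)\mid z_i\in\Lambda\},\qquad[\Lambda:\Lambda']=\vol(\Lambda')-\vol(\Lambda).$$
The index $[\Lambda:\Lambda']$ is defined for all pairs, and is nonnegative if $\Lambda'\subseteq\Lambda$. If $h$ is an automorphism of $X$, then $[\Lambda:h\Lambda]=v(\det h)$ and $[h\Lambda:h\Lambda']=[\Lambda:\Lambda']$.

If $d=1$, every lattice is finitely generated. If $d\ge2$, take $a\in V$ with $v(a)>0$ as small as we please, and choose $z_i\in\Lambda$ attaining $\vol(\Lambda)$ to within $v(a)$. Cramer's rule gives
\begin{equation}\label{approx}
a\Lambda\subseteq Vz_1+\dots+Vz_r\subseteq\Lambda.
\end{equation}

\begin{Lemma}\label{modular}
For lattices $\Lambda,\Lambda',\Gamma$ in $X$ we have $[\Lambda+\Gamma:\Gamma]=[\Lambda:\Lambda\cap\Gamma]$ and
$$[\Lambda:\Lambda']=[\Lambda+\Gamma:\Lambda'+\Gamma]+[\Lambda\cap\Gamma:\Lambda'\cap\Gamma].$$
In particular, adding $\Gamma$ to a pair $\Lambda'\subseteq\Lambda$, or intersecting the pair with $\Gamma$, does not increase its index.
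\end{Lemma}

\begin{proof}
Both identities follow from $\vol(\Lambda+\Gamma)+\vol(\Lambda\cap\Gamma)=\vol(\Lambda)+\vol(\Gamma)$. For finitely generated lattices this holds by Smith normal form over $V$. The general case follows from \eqref{approx}.
\end{proof}

The valuation $v$ extends uniquely to $K^{1/n}$, with value group $\frac1nG$. The group $T_n=\frac1nG/G$ has order $n^d=[K^{1/n}:K]$. Choose $\eps_u\in K^{1/n}$ with $v(\eps_u)\in u$ for each $u\in T_n$. Then $v(\sum c_u\eps_u)=\min v(c_u\eps_u)$ for $c_u\in K$, since the nonzero terms have distinct values. So the $\eps_u$ form a $K$-basis. We call such a basis \emph{orthogonal}. The \emph{profile} of a lattice $\Lambda\subseteq K^{1/n}$ is the function
$$\rho_\Lambda:T_n\to\R,\qquad\rho_\Lambda(u)=\inf\{v(z)\mid z\in\Lambda,\ v(z)\in u\}.$$
Every element of $u$ larger than $\rho_\Lambda(u)$ is the value of an element of $\Lambda$. Larger lattices have smaller profiles. For $t\in G$, let $U_t$ be the lattice $\{z\in K^{1/n}\mid v(z)\ge t\}$.

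\begin{Lemma}\label{profile}
Let $\Lambda,\Lambda'$ be lattices in $K^{1/n}$.
\begin{enumerate}
\item If $\Lambda$ is finitely generated, it has an orthogonal $V$-basis $(z_u)$, and $\rho_\Lambda(u)=v(z_u)$.
\item $[\Lambda:\Lambda']=\sum_{u\in T_n}(\rho_{\Lambda'}(u)-\rho_\Lambda(u))$.
\item If $d\ge2$, then $\rho_{U_t}=t$, $\rho_{\Lambda\cap U_t}=\max(\rho_\Lambda,t)$ and $\rho_{\Lambda+U_t}=\min(\rho_\Lambda,t)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Expand a finite set of generators in an orthogonal basis $(\eps_u)$. Let $z$ be a generator of least value, say $v(z)\in u$. Subtracting $V$-multiples of $z$ removes the $\eps_u$-coefficients of the other generators. No element of their span then has value in $u$. Repeat with the remaining generators.

(2) By \eqref{approx} we may assume that $\Lambda$ and $\Lambda'$ have orthogonal bases $(z_u)$ and $(z'_u)$. Write $z'_u=\sum_wc_{uw}z_w$. Then $v(c_{uw})\ge v(z'_u)-v(z_w)$, with equality exactly when $w=u$. So the diagonal term of $\det(c_{uw})$ has strictly smaller value than every other term.

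(3) The first two formulas follow from the density of $G$. For the third, an element of $\Lambda+U_t$ of value less than $t$ has the same value as its summand from $\Lambda$.
\end{proof}

\begin{Lemma}\label{functional}
Let $\varphi:K^{1/n}\to K$ be nonzero and $K$-linear. There is $\delta\in\frac1nG$ such that $v(\varphi(z))\ge v(z)-\delta$ for all $z\ne0$, with equality exactly when $v(z)\in\delta+G$. If $(z_i)$ is a $V$-basis of a finitely generated lattice $\Lambda$, then
$$v\big(\det(\varphi(z_iz_j))\big)=2\sum_{u\in T_n}\rho_\Lambda(u)-n^d\delta.$$
\end{Lemma}

\begin{proof}
Take an orthogonal basis and let $\delta$ be the largest of the numbers $v(\eps_u)-v(\varphi(\eps_u))$ with $\varphi(\eps_u)\neq0$. These lie in distinct classes, so the maximum is attained only at $u=\delta+G$. The first claim follows by expanding $z$ in this basis.

The value of the determinant does not depend on the basis of $\Lambda$, so we may use an orthogonal one. Then $v(\varphi(z_uz_w))\ge v(z_u)+v(z_w)-\delta$, with equality exactly when $w=\delta-u$. Thus exactly one term of the determinant has least value, and that value is the one stated.
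\end{proof}

\section{Uniform Bounds for Lattices}\label{lattices}

We write $\E$ for expectation, $\E_S$ for the average over a finite set $S$, and $a_+$ for $\max(a,0)$. For a lattice $\Lambda\subseteq K^{1/n}$, let $\mu(\Lambda)=\E_{T_n}\rho_\Lambda$. If $\Lambda$ is an $R^{1/n}$-module, then
\begin{equation}\label{lip}
\rho_\Lambda\big(u+v(f)/n\big)\le\rho_\Lambda(u)+v(f)/n\qquad\text{for }0\ne f\in R.
\end{equation}

Every element of $K$ is a fraction with numerator in $R$ and denominator in $A$. So we can choose nonzero $y_1,\dots,y_m\in R$ whose values represent the cosets of $G_0$ in $G$, each once. Put $c=\max_jv(y_j)$. This number depends on $R$ and $v$, but it will disappear in the limit. Consider the random variable
$$\zeta_Q=v(y_jx_1^{\alpha_1}\cdots x_d^{\alpha_d}),$$
where $j\in\{1,\dots,m\}$ and the $\alpha_i\in\{0,\dots,Q-1\}$ are uniform and independent. It is uniformly distributed in $G/QG_0$. Hence
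\begin{equation}\label{zeta}
\zeta_Q\text{ is uniformly distributed in }G/QG,\qquad\E\zeta_Q\le LdQ/2+c.
\end{equation}
No assumption on the separability or ramification of $R$ over $A$ is needed here. Let $B_n=VR^{1/n}$, a finitely generated lattice in $K^{1/n}$.

\begin{Proposition}\label{gram}
Let $\varphi\in\Hom_R(R^{1/n},R)$, and suppose $\varphi(f^{1/n})=1$ for some $f\in\m^r$, where $r\ge0$. Then every $V$-basis $(z_i)$ of $B_n$ satisfies
$$v\big(\det(\varphi(z_iz_j))\big)\le n^d\Big(Ld+\frac{2c-r}{n}\Big).$$
\end{Proposition}

\begin{proof}
The number $\zeta_n/n$ is the value of an element of $B_n$, and its class is uniform in $T_n$. So $\mu(B_n)\le Ld/2+c/n$. The number $\delta$ of Lemma \ref{functional} satisfies $\delta\ge v(f)/n\ge r/n$. Now apply that lemma.
\end{proof}

\begin{Proposition}\label{concentration}
Put $\sigma_n=(L^2d/12+c^2/n^2)^{1/2}$. Let $\Lambda\subseteq K^{1/n}$ be a lattice which is an $R^{1/n}$-module, and write $\rho=\rho_\Lambda$ and $\mu=\mu(\Lambda)$.
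\begin{enumerate}
\item The variance of $\rho$ on $T_n$ is at most $\sigma_n^2$.
\item Suppose $n=qQ$, and put $\tau=Ld/(2q)+c/n$. For every coset $S$ of $T_q$ in $T_n$,
$$\E_S(\mu-\tau-\rho)_+\le\sigma_n/2\qquad\text{and}\qquad\E_S(\rho-\mu-\tau)_+\le\sigma_n/2.$$
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) First let $f:\Z/n\to\R$ satisfy $f(\alpha+1)\le f(\alpha)+L/n$. List its values as $f_1\le\dots\le f_n$. Every nonempty proper subset of $\Z/n$ has an element whose successor lies outside it. Applied to the positions of the $i$ smallest values, this gives $f_{i+1}-f_i\le L/n$. Therefore
$$\Var f=\frac1{2n^2}\sum_{i,j}(f_i-f_j)^2\le\frac{L^2}{2n^4}\sum_{i,j}(i-j)^2\le\frac{L^2}{12}.$$

For $u\in T_n$, define $F_u(\alpha)=\rho(u+\sum_i\alpha_iv(x_i)/n)$ on $(\Z/n)^d$. By \eqref{lip}, the estimate above applies in each coordinate. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} bounds the variance of a function of independent variables by the sum of its expected variances in the individual variables. Thus $\Var F_u\le L^2d/12$.

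The mean $\E F_u$ depends only on $u$ modulo $\frac1nG_0$. By \eqref{lip}, it increases by at most $c/n$ when $u$ is replaced by $u+v(y_j)/n$. Hence any two of these means differ by at most $c/n$. Taking $u$ uniform as well, the law of total variance gives (1).

(2) By (1), $\E_{T_n}(\mu-\rho)_+=\E_{T_n}(\rho-\mu)_+=\frac12\E_{T_n}|\rho-\mu|\le\sigma_n/2$. Let $u$ be uniform in $S$, and let $\xi=\zeta_Q/n$ be independent of $u$. By \eqref{zeta}, both $u+\xi$ and $u-\xi$ are uniform in $T_n$, and $\E\xi\le\tau$. For fixed $u$, \eqref{lip} and Jensen's inequality give
$$(\mu-\tau-\rho(u))_+\le\E_\xi(\mu-\rho(u+\xi))_+,\qquad(\rho(u)-\mu-\tau)_+\le\E_\xi(\rho(u-\xi)-\mu)_+.$$
Average over $u\in S$.
\end{proof}

\section{Uniform Bounds for Frobenius Splitting Numbers}\label{splitting}

Let $N$ be a finitely generated torsion-free $R$-module. Put
\begin{align*}
\overline N&=N/\{z\in N\mid\psi(z)\in\m\text{ for all }\psi\in\Hom_R(N,R)\},\\
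B(N)&=VN\subseteq K\otimes_RN,\\
D(N)&=\{z\in K\otimes_RN\mid\psi(z)\in V\text{ for all }\psi\in\Hom_R(N,R)\}.
\end{align*}
All three are additive functors of $N$. The dimension of $\overline N$ over $k$ is the largest rank of a free summand of $N$. We have $B(N)\subseteq D(N)$. Both are finitely generated lattices, since $D(N)$ is dual to the $V$-span of $\Hom_R(N,R)$. For an endomorphism $h$ of $N$, let $\kappa(h)$ be the dimension of the cokernel of the induced map $\overline N\to\overline N$.

\begin{Lemma}\label{loss}
Let $h$ be an injective endomorphism of $N$, and put $B=B(N)$ and $\Omega=x_1D(N)$. Then
$$\kappa(h)=[B+\Omega:hB+\Omega]\le v(\det h).$$
\end{Lemma}

\begin{proof}
Write $N=R^a\oplus N'$, where $N'$ has no free summand. Every map $N'\to R$ has image in $\m\subseteq x_1V$, so $B(N')\subseteq x_1D(N')$. Also $B(R^a)=D(R^a)=V^a$. Hence the natural map
$$V/x_1V\otimes_k\overline N\longrightarrow(B+\Omega)/\Omega$$
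is an isomorphism. It commutes with $h$, so $(B+\Omega)/(hB+\Omega)\cong(V/x_1V)^{\kappa(h)}$. Taking zeroth Fitting ideals gives the equality, as $v(x_1)=1$. By Lemma \ref{modular}, the index is at most $[B:hB]=v(\det h)$.
\end{proof}

Let $D_n=D(R^{1/n})$. By functoriality, $B_n$ and $D_n$ are $R^{1/n}$-modules. Put
$$\nu_n=n^{-d}[D_n:B_n]=\mu(B_n)-\mu(D_n),\qquad\nu=\liminf_{n\to\infty}\nu_n.$$

We now construct the comparison maps. Fix $q$ and $Q$, and let $n=qQ$. Let $(\eps_j)$ be an orthogonal basis of $K^{1/Q}$. If $d\ge2$, choose it with $0\le v(\eps_j)\le1/Q$. Put
$$M_1=\bigoplus_jR\eps_j,\qquad M_2=R^{1/Q}.$$
A generating set of a finite free module over the local ring $V$ contains a basis. So we can choose $z_j\in R^{1/Q}$ forming a basis of $B_Q$, and $\psi_j\in\Hom_R(R^{1/Q},R)$ forming a basis of the $V$-span of $\Hom_R(R^{1/Q},R)$. Define
$$\iota:M_1\to M_2,\quad\eps_j\mapsto z_j,\qquad\qquad\pi:M_2\to M_1,\quad z\mapsto\sum_j\psi_j(z)\eps_j.$$
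Over $K$ we have $\iota(VM_1)=B_Q$ and $\pi(D_Q)=VM_1$. Thus $\pi\iota$ and $\iota\pi$ have determinant of value $Q^d\nu_Q$.

Take $q$th roots. Let $N_i=M_i^{1/q}\subseteq K^{1/n}$, and let $h_1=(\pi\iota)^{1/q}$ and $h_2=(\iota\pi)^{1/q}$ be the resulting endomorphisms of $N_1$ and $N_2$. They extend to $K^{1/q}$-linear automorphisms of $K^{1/n}$. The determinant over $K$ is the norm of the determinant over $K^{1/q}$, so
\begin{equation}\label{det}
v({\det}_K\,h_i)=q^{d-1}Q^d\nu_Q=n^d\nu_Q/q.
\end{equation}
We have $\dim\overline{N_1}=Q^db_q$ and $\dim\overline{N_2}=b_n$. Since $h_1$ factors through $N_2$, and $h_2$ through $N_1$,
\begin{equation}\label{compare}
|s_q(R)-s_n(R)|\le n^{-d}\max\{\kappa(h_1),\kappa(h_2)\}.
\end{equation}

\begin{Theorem}\label{linear}
For every $q$ we have $q\,|s_q(R)-s(R)|\le\nu\le Ld-\fpt(\m)$.
\end{Theorem}

\begin{proof}
Lemma \ref{loss}, \eqref{det} and \eqref{compare} give $q\,|s_q(R)-s_{qQ}(R)|\le\nu_Q$. This proves the first inequality.

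For the second, choose $f\in\m^{r_Q}\setminus I_Q$ and $\varphi\in\Hom_R(R^{1/Q},R)$ with $\varphi(f^{1/Q})=1$. The $K$-linear isomorphism $z\mapsto(\varphi(z_jz))_j$ maps $D_Q$ into $V^{Q^d}$. Hence $[D_Q:B_Q]\le v(\det(\varphi(z_iz_j)))$. Proposition \ref{gram} now gives $\nu_Q\le Ld+(2c-r_Q)/Q$. Let $Q\to\infty$.
\end{proof}

When $\nu$ is much larger than $\sqrt d$, Proposition \ref{concentration} shows that some $U_t$ nearly contains $B$ and is nearly contained in $\Omega$. The following refinement of Lemma \ref{loss} takes advantage of this.

\begin{Lemma}\label{refined}
In the situation of Lemma \ref{loss}, let $U$ be any lattice in $K\otimes_RN$. Put $U'=U+h^{-1}U$ and $U''=U\cap hU$. Then
$$\kappa(h)\le[B\cap U':B\cap U]+[\Omega+U:\Omega+U''].$$
\end{Lemma}

\begin{proof}
We use Lemma \ref{modular} throughout. Write $\ell(\Lambda)=[\Lambda+\Omega:\Omega]=[\Lambda:\Lambda\cap\Omega]$, so that $\kappa(h)=\ell(B)-\ell(hB)$. Put $C=B\cap U$ and $C_1=C\cap h^{-1}U$. Since $hB\subseteq B$,
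$$\ell(B)-\ell(hB+C)\le[B:hB+C]=[B:C]-[hB:hB\cap U]=[B\cap h^{-1}U:C].$$
Since $hC_1\subseteq hB\cap C$,
$$\ell(hB+C)-\ell(hB)\le\ell(C)-\ell(hC_1)\le[C:C_1]+\ell(C_1)-\ell(hC_1).$$
For any lattice $\Lambda$ we have $\ell(\Lambda)-\ell(h\Lambda)=[\Lambda\cap h^{-1}\Omega:\Lambda\cap\Omega]$. This is nondecreasing in $\Lambda$, because $\Omega\subseteq h^{-1}\Omega$. Therefore
$$\ell(C_1)-\ell(hC_1)\le\ell(U)-\ell(hU)\le\ell(U)-\ell(U'').$$
The three displays give $\kappa(h)\le[B\cap h^{-1}U:C_1]+[\Omega+U:\Omega+U'']$. Finally, the pair $C_1\subseteq B\cap h^{-1}U$ is the intersection of the pair $B\cap U\subseteq B\cap U'$ with $h^{-1}U$.
\end{proof}

\begin{Theorem}\label{sqrt}
If $d\ge2$, then for every $q$,
$$q\,|s_q(R)-s(R)|\le1+\frac dq+\frac{\sqrt{3d}}2.$$
\end{Theorem}

\begin{proof}
Fix $Q$ and $i\in\{1,2\}$. Write $n=qQ$, $h=h_i$, $B=B(N_i)$ and $\Omega=x_1D(N_i)$. For $t\in G$, take $U=U_t\subseteq K^{1/n}$ in Lemma \ref{refined}. The number
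$$\Delta=[U':U]=[U+hU:hU]=[U:U'']$$
does not depend on $t$, since the $U_t$ are scalar multiples of one another.

\medskip

\emph{Step 1: $\Delta\le n^d(\nu_Q+\sigma_Q)/q$.} By Lemma \ref{modular}, the function $\partial(\Gamma,\Gamma')=[\Gamma+\Gamma':\Gamma']$ satisfies the triangle inequality. The lattice $\Lambda=(VM_i)^{1/q}$ satisfies $h\Lambda\subseteq\Lambda$. Using Lemma \ref{profile}, we get
$$\Delta\le\partial(U,\Lambda)+\partial(\Lambda,h\Lambda)+\partial(h\Lambda,hU)=v(\det h)+\sum_{u\in T_n}|\rho_\Lambda(u)-t|.$$
As $G$ is dense, $\rho_\Lambda(u)=\rho_{VM_i}(qu)/q$, where $u\mapsto qu$ is a surjective homomorphism $T_n\to T_Q$. The standard deviation of $\rho_{VM_i}$ is at most $\sigma_Q$. For $i=2$ this is Proposition \ref{concentration}. For $i=1$ the profile takes values in $[0,1/Q]$, and $1/(2Q)\le1/4\le\sigma_Q$. Let $t$ approach $\mu(\Lambda)$ and use \eqref{det}.

\medskip

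\emph{Step 2: tail estimates.} With $\tau$ as in Proposition \ref{concentration}, put
$$t_+=\mu(B_n)-\tau,\qquad t_-=\mu(D_n)+\tau+1+1/n.$$
We claim that every coset $S$ of $T_q$ in $T_n$ satisfies
\begin{equation}\label{tails}
\E_S(t_+-\rho_B)_+\le\sigma_n/2,\qquad\E_S(\rho_\Omega-t_-)_+\le\sigma_n/2.
\end{equation}
For $i=2$ this follows from Proposition \ref{concentration}, since $B=B_n$ and $\rho_\Omega=\rho_{D_n}+1$.

For $i=1$ we have $B=\bigoplus_jB_q\eps_j^{1/q}$ and $\Omega=\bigoplus_jx_1D_q\eps_j^{1/q}$. The numbers $\gamma_j=v(\eps_j)/q$ lie in $[0,1/n]$ and represent each coset of $T_q$ in $T_n$ once. So for $u\in T_q$,
$$\rho_B(u+\gamma_j)=\rho_{B_q}(u)+\gamma_j,\qquad\rho_\Omega(u+\gamma_j)=\rho_{D_q}(u)+1+\gamma_j.$$
Since $B_q\subseteq B_n$, we have $\rho_{B_q}(u)\ge\rho_{B_n}(u)$. Next choose $\varphi\in\Hom_R(R^{1/Q},R)$ with $\varphi(1)=1$. The number $\delta$ given by Lemma \ref{functional} is then nonnegative. The map $\varphi^{1/q}:K^{1/n}\to K^{1/q}$ sends $D_n$ into $D_q$. If $v(z)\in u+\delta/q$, it lowers the value of $z$ by exactly $\delta/q$. Hence $\rho_{D_q}(u)\le\rho_{D_n}(u+\delta/q)$. Now \eqref{tails} follows from Proposition \ref{concentration}, applied to $B_n$ on $T_q$ and to $D_n$ on $\delta/q+T_q$.

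\medskip

\emph{Step 3: if $t_-<t_+$, then $\kappa(h)\le2\sigma_n\Delta/(t_+-t_-)$.} Take $t\in G$ with $t_-<t<t_+$. Since $h$ is $K^{1/q}$-linear, $U'$ and $U''$ are $V^{1/q}$-modules. The ring $V^{1/q}$ has elements of arbitrarily small value in each class of $T_q$. So $\rho_{U'}$ and $\rho_{U''}$ are constant on cosets of $T_q$. By Lemma \ref{profile}, the functions $t-\rho_{U'}$ and $\rho_{U''}-t$ are nonnegative, and each has sum $\Delta$.

By \eqref{tails} and Markov's inequality, the proportion of any coset on which $\rho_B<t$ is at most $\sigma_n/(2(t_+-t))$. Since $\rho_{B\cap U'}\ge\max(\rho_B,\rho_{U'})$, Lemma \ref{profile} gives
$$[B\cap U':B\cap U]\le\sum_{u:\,\rho_B(u)<t}(t-\rho_{U'}(u))\le\frac{\sigma_n\Delta}{2(t_+-t)}.$$
In the same way, $\rho_{\Omega+U''}\le\min(\rho_\Omega,\rho_{U''})$ gives
$$[\Omega+U:\Omega+U'']\le\sum_{u:\,\rho_\Omega(u)>t}(\rho_{U''}(u)-t)\le\frac{\sigma_n\Delta}{2(t-t_-)}.$$
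Apply Lemma \ref{refined} and let $t$ approach $(t_-+t_+)/2$.

\medskip

\emph{Step 4: passing to the limit.} Put $\mathcal E=q\,|s_q(R)-s(R)|$, $\sigma=L\sqrt{d/12}$ and $\theta=1+Ld/q$. We claim that $\mathcal E\le\theta+3\sigma$. If $\nu\le\theta+3\sigma$, this follows from Theorem \ref{linear}. Otherwise, let $Q\to\infty$ along a sequence with $\nu_Q\to\nu$. Then
$$t_+-t_-=\nu_{qQ}-\theta-\frac{2c+1}{qQ}$$
has lower limit at least $\nu-\theta>3\sigma$. Steps 1 and 3 and \eqref{compare} give
$$\mathcal E\le\frac{2\sigma(\nu+\sigma)}{\nu-\theta}=2\sigma+\frac{2\sigma(\theta+\sigma)}{\nu-\theta}\le2\sigma+\frac23(\theta+\sigma)\le\theta+3\sigma.$$
This proves the claim. Since $\mathcal E$ does not depend on $L$, we may let $L\to1$.
\end{proof}

\section{Uniform Convergence in Arbitrary Noetherian Rings}\label{convergence}

\begin{Theorem}\label{main}
Let $(R,\m)$ be a Noetherian local ring of characteristic $p$ and dimension $d$. For every $q=p^e$ with $e\ge1$,
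$$|s_q(R)-s(R)|\le\frac{\min\{d,\,2\sqrt d\}}q.$$
If $R$ is F-pure, then also
$$|s_q(R)-s(R)|\le\frac{d-\fpt(\m)}q.$$
\end{Theorem}

\begin{proof}
Put $\mathcal E=q\,|s_q(R)-s(R)|$. If $R$ is not F-pure or is a field, then $\mathcal E=0$. By Lemma \ref{basechange}, we may therefore assume that $R$ is complete and F-pure, with algebraically closed residue field and $d\ge1$. If $s(R)=0$, Lemma \ref{degenerate} gives $\mathcal E\le1\le d-\fpt(\m)$, and both bounds follow.

Otherwise $R$ is a domain. Letting $L\to1$ in Theorem \ref{linear} gives $\mathcal E\le d-\fpt(\m)\le d$. Also $\mathcal E\le q$, because $s_q(R)$ and $s(R)$ lie in $[0,1]$. Suppose that $\mathcal E>2\sqrt d$. Then $d\ge5$ and $q>2\sqrt d$, so Theorem \ref{sqrt} gives
$$\mathcal E<1+\frac{1+\sqrt3}2\sqrt d<2\sqrt d,$$
a contradiction.
\end{proof}

\begin{Corollary}\label{uniform}
Let $R$ be a Noetherian ring of characteristic $p$ and finite dimension $d$. The functions $P\mapsto s_q(R_P)$ converge uniformly on $\Spec(R)$ to $P\mapsto s(R_P)$, with error at most $2\sqrt d/q$. If infinitely many of them are lower semi-continuous at a prime, then so is the F-signature.
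\end{Corollary}

\begin{proof}
Apply Theorem \ref{main} to each $R_P$. Uniform limits preserve lower semi-continuity.
\end{proof}

The hypothesis in the last sentence holds for locally equidimensional excellent rings; see \cite{EY,LM}. In finite dimension, any failure of semi-continuity of the F-signature must therefore already occur for the individual splitting numbers. Taking $q=p$ in Theorem \ref{main} gives a second consequence, in which the rings need not belong to a common family.

\begin{Corollary}
Let $R_i$ be local rings of characteristic $p_i$ and dimension $d_i$, with $d_i/p_i^2\to0$. Then $s(R_i)-s_{p_i}(R_i)\to0$. In particular, for the reductions $R_p$ of a singularity of characteristic zero, $\lim_ps(R_p)$ exists if and only if $\lim_ps_p(R_p)$ exists, and then they are equal.
\end{Corollary}

\begin{Remark}
The following examples show to what extent Theorem \ref{main} is sharp.
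\begin{enumerate}
\item Let $R=k[[x,y,z_2,\dots,z_d]]/(xy)$. Then $I_q=(x,y,z_2^q,\dots,z_d^q)$, so $s_q(R)=1/q$, $s(R)=0$ and $\fpt(\m)=d-1$. The second bound is an equality for all $d\geq1$, $p$ and $q$.
\item Let $R=k[[x,y,z]]/(xy-z^a)$ with $a\ge q$. Then $I_q=(x,y,z^q)$ and $s(R)=1/a$. So $s_q(R)-s(R)$ comes arbitrarily close to $1/q$ among strongly F-regular rings.
\item Let $R$ be the local ring at the vertex of the cone over the Segre embedding of $\mathbb P^1\times\mathbb P^2$. Then $b_q$ counts the $\alpha\in\{0,\dots,q-1\}^5$ with $\alpha_1+\alpha_2=\alpha_3+\alpha_4+\alpha_5$. Hence
$$b_q=\binom{2q+2}4-5\binom{q+2}4=\frac{11q^4+6q^3+q^2+6q}{24},$$
and $s_q(R)-s(R)\sim1/(4q)$ for this fixed strongly F-regular ring.
\end{enumerate}
\end{Remark}

\begin{Remark}\label{open}
The best constant in dimension $d\ge1$ thus lies between $1$ and $\min\{d,2\sqrt d\}$. It is natural to ask whether $|s_q(R)-s(R)|\le1/q$ for every local ring. This holds if $s(R)=0$, by Lemmas \ref{basechange} and \ref{degenerate}. It also holds if $\fpt(\m)\ge d-1$, by Theorem \ref{main}. We have neither a proof nor a counterexample in general.
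\end{Remark}

\section{Uniform Bounds for Hilbert-Kunz Lengths}\label{HKsection}

For an $\m$-primary ideal $I$, the Hilbert-Kunz multiplicity is $e_{HK}(I)=\lim_q\lambda(R/I^{[q]})/q^d$, which exists by \cite{Monsky}. We set it equal to $0$ for the unit ideal.

Theorem \ref{main} has no direct analogue for this limit. The $a$th Veronese subring of $k[[x,y]]$ has multiplicity $a$ and $e_{HK}(\m)=(a+1)/2$. For $a\ge q$, counting monomials gives $\lambda(R/\m^{[q]})=q+a(q-1)(q+2)/2$. Thus
$$\frac{\lambda(R/\m^{[q]})}{q^2}-e_{HK}(\m)=\frac{(q-2)(a-q)}{2q^2},$$
and the constant must grow at least linearly with the multiplicity. The next theorem attains linear growth. It makes the constant of \cite[Theorem 3.6]{Polstra} explicit, in the limit, for the rings it covers.

\begin{Theorem}\label{HK}
Let $(R,\m)$ be a Cohen-Macaulay F-pure local ring of dimension $d$. Let $I\subseteq J$ be ideals with $I$ $\m$-primary. For every $q$,
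$$\left|\frac{\lambda(J^{[q]}/I^{[q]})}{q^d}-\big(e_{HK}(I)-e_{HK}(J)\big)\right|\le\frac{d\,e(R)}q\,\lambda(J/I).$$
\end{Theorem}

\begin{proof}
The extension in Lemma \ref{basechange} preserves the hypotheses and all the numbers involved. So assume that $R$ is complete, that $k$ is algebraically closed, and that $d\ge1$. By the triangle inequality we may assume that $J=(I,w)$ with $\m w\subseteq I$.

Choose $A=k[[x_1,\dots,x_d]]$ and its monomial valuation $v_0$ as in Section \ref{prelim}. Then $R$ is free of rank $e(R)$ over $A$. For each minimal prime $P$, Lemma \ref{degenerate} shows that $R/P$ is an F-pure domain, and it has dimension $d$. There are finitely many extensions $v$ of $v_0$ to the fraction fields $K_P$ of these domains. Let $c$ be the largest of the corresponding constants from Section \ref{lattices}.

Fix $Q$ and $\varphi\in\Hom_R(R^{1/Q},R)$ with $\varphi(1)=1$. It induces such a map for each $R/P$. Let $z_1,\dots,z_{Q^d}$ be general $k$-linear combinations of a finite set of $R$-module generators of $R^{1/Q}$. As $k$ is infinite, they map to a basis of $V(R/P)^{1/Q}$ for every $v$ simultaneously. Define $\iota:R^{Q^d}\to R^{1/Q}$ by the $z_j$, and define $\pi:R^{1/Q}\to R^{Q^d}$ by $\pi(z)=(\varphi(z_jz))_j$. Taking $q$th roots gives maps in both directions between $N_1=(R^{1/q})^{Q^d}$ and $N_2=R^{1/(qQ)}$.

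Let $h$ be either composite, acting on $N=N_1$ or $N_2$. By Proposition \ref{gram} and the computation in \eqref{det}, its determinant over $K_P$ has value at most
$$\beta=q^{d-1}Q^d(Ld+2c/Q)$$
at every $v$. The module $N$ is maximal Cohen-Macaulay, hence free over $A$. The determinant of $h$ over $A$ is the product of the norms of its determinants over the $K_P$. The degrees of the $K_P$ over the fraction field of $A$ add up to $e(R)$, so $v_0(\det_Ah)\le e(R)\beta$.

If $h$ has corank $\kappa$ on $N/\m_AN$, then $\det_Ah\in\m_A^\kappa$, so $\kappa\le e(R)\beta$. Multiplication by $w$ is a surjection $N/\m_AN\to JN/IN$ which commutes with $h$. Thus $h$ has corank at most $e(R)\beta$ on $JN/IN$. Each composite factors through the other module, so
$$\left|Q^d\lambda(J^{[q]}/I^{[q]})-\lambda(J^{[qQ]}/I^{[qQ]})\right|=\left|\dim_k\frac{JN_1}{IN_1}-\dim_k\frac{JN_2}{IN_2}\right|\le e(R)\beta.$$
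Divide by $(qQ)^d$, let $Q\to\infty$, and then let $L\to1$.
\end{proof}

\end{document}
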